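\documentclass[a4paper,11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cory}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{rmks}{Remarks}

\newcommand\bbc{\mathbb C}
\newcommand\bbr{\mathbb R}
\newcommand\bbh{\mathbb H}
\newcommand\bbp{\mathbb P}
\newcommand\bbq{\mathbb Q}
\newcommand\bbs{\mathbb S}
\newcommand\call{\mathcal L}
\newcommand\cali{\mathcal I}
\newcommand\pgl{\operatorname{PGL}}
\newcommand\gl{\operatorname{GL}}

\title{Skew lines with a finite group of projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Projecting skew lines in $\bbp^3(\bbc)$ onto one another generates a subgroup of $\pgl_2(\bbc)$. We show that if this group is finite and non-trivial then the lines are fibres of a twistor fibration. We use this to prove that there are exactly nine maximal sets of lines with a finite non-cyclic group, which settles the icosahedral case. We also show that $n$ lines not lying on a quadric generate a group of order at least $n-2$, as predicted by Chiantini et al., and that every sufficiently large set of lines with a finite non-trivial group comes from their standard construction. As an application we find all $(a,b)$ for which there is a geproci $[a,b]$-half grid.
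\end{abstract}

\tableofcontents

\section{Introduction}

A finite subset of $\bbp^3$ is \emph{geproci} if its projection from a general point to a plane is a complete intersection. Nearly all the known non-planar examples in characteristic $0$ are supported on skew lines, and Chiantini, Farnik, Favacchio, Harbourne, Migliore, Szemberg and Szpond \cite{cf2} have shown that such examples are governed by a group attached to the lines. We first recall how this works.

We work over $\bbc$, and by a \emph{configuration} we mean a finite set $\call$ of at least three pairwise skew lines in $\bbp^3$. Given distinct $L,M,N\in\call$, projection from $N$ is an isomorphism $L\to M$: it sends $x$ to the point where $M$ meets the plane spanned by $x$ and $N$. The composites of these maps which start and end at a given line form a group $G_\call\leqslant\pgl_2(\bbc)$, which is independent of the line up to conjugacy. This group is trivial if and only if $\call$ lies on a smooth quadric. The \emph{orbit} of a point on one of the lines is the set of its images under all composites of projections.

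Now suppose $Z$ consists of $a$ points on each of the $b$ lines of $\call$. It is shown in \cite{cf2} that the general projection of $Z$ is a complete intersection of type $(a,b)$ if and only if $Z$ is a union of orbits. Such a union is a \emph{grid} (that is, it is cut out on $\call$ by $a$ common transversals) precisely when $a\leqslant2$ or $G_\call$ is trivial, and otherwise it is called an \emph{$[a,b]$-half grid}. A subgroup of $\pgl_2(\bbc)$ preserving a finite set of at least three points is finite. So classifying half grids amounts to classifying the configurations whose group is finite and non-trivial.

The \emph{standard construction} of \cite{cf1} gives, for each $m\geqslant3$, a configuration of $2\lfloor m/2\rfloor+2$ lines whose group is cyclic of order $m$. In \cite{cd} it is asked whether the resulting half grids are maximal, and whether they contain every single-orbit half grid with a cyclic group; these questions are answered there for $m\leqslant11$ and for $m=4$ respectively. The introduction to \cite{cf2} predicts that $|G_\call|\geqslant|\call|-2$ whenever $G_\call$ is non-trivial. Non-cyclic groups have been studied by Kettinger \cite{k} and by Favacchio \cite{f}, who shows that $A_4$, $S_4$ and $A_5$ occur while non-abelian dihedral groups do not. The configurations with group $A_4$ or $S_4$ are classified in \cite{cf3}. To our knowledge the case of $A_5$ has remained open.

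In this paper we translate these problems into questions about finite sets of points in the Euclidean space $\bbr^4$, and prove the following for a configuration $\call$ whose group is finite and non-trivial.
\begin{itemize}
\item If $G_\call$ is not cyclic, then up to projective equivalence $\call$ is contained in one of nine explicit configurations (Theorem~\ref{noncyclic}). Seven of these have group $A_5$; three have eleven lines and four have ten.
\item The inequality $|G_\call|\geqslant|\call|-2$ always holds (Corollary~\ref{bound}).
\item If $|\call|>3550$, or if $|G_\call|$ is odd and $|\call|\neq6$, then $\call$ is contained in a configuration given by the standard construction (Theorems~\ref{noncyclic} and~\ref{cyclic}). Some restriction on $|\call|$ is necessary here.
\end{itemize}
We also find all the six-line exceptions with a group of odd order. The one case where we do not give a complete list is that of a cyclic group of even order and at most $3550$ lines.

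In Section~\ref{quatsec} we set up the translation, and in Section~\ref{exsec} we construct the examples. Sections~\ref{noncycsec} and~\ref{cycsec} deal with non-cyclic and cyclic groups respectively, and Section~\ref{gridsec} gives the consequences for half grids.

\section{Skew lines and quaternions}\label{quatsec}

\subsection{Coordinates}

We regard lines in $\bbp^3$ as two-dimensional subspaces of $\bbc^2\oplus\bbc^2$, and write
\[
L_\infty=\{(v,0)\mid v\in\bbc^2\},\qquad L_A=\{(Av,v)\mid v\in\bbc^2\}\quad\text{for }A\in M_2(\bbc).
\]
Every line skew to $L_\infty$ has the form $L_A$, and $L_A$ is skew to $L_B$ if and only if $A-B$ is invertible. Given $X\subseteq M_2(\bbc)\cup\{\infty\}$, we write $\call_X=\{L_x\mid x\in X\}$. By a \emph{difference} of $X$ we mean $x-y$ for distinct $x,y\in X\setminus\{\infty\}$. Since $\pgl_4(\bbc)$ is transitive on triples of skew lines, every configuration is projectively equivalent to some $\call_X$ with $0,1,\infty\in X$. The following description of the group is taken from \cite{f}; we include the short proof.

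\begin{lemma}\label{gens}
Suppose $\call_X$ is a configuration with $0,1,\infty\in X$. Then its group is generated by the images in $\pgl_2(\bbc)$ of the differences of $X$.
\end{lemma}

\begin{proof}
Identify each line with $\bbc^2$ using the parameter $v$. The projection $L_A\to L_B$ from $L_\infty$ is then the identity, the projection $L_A\to L_\infty$ from $L_B$ is $A-B$, and the projection $L_A\to L_B$ from $L_C$ is $(B-C)^{-1}(A-C)$. Every projection is one of these or the inverse of one, so lies in the group generated by the differences. Conversely, $A-B$ is the composite of the projections $L_\infty\to L_1\to L_A\to L_\infty$ from $L_0$, $L_\infty$ and $L_B$ (omitting the middle step if $A=1$).
\end{proof}

\subsection{The twistor fibration}

We identify the quaternions $\bbh$ with the real span of $\operatorname{SU}(2)$ in $M_2(\bbc)$, so that $\det(x)=|x|^2$ for $x\in\bbh$, and we write $\bbs^4=\bbh\cup\{\infty\}$. The lines $L_x$ for $x\in\bbs^4$ are the fibres of the twistor (or Hopf) fibration $\bbp^3\to\bbs^4$. Ganger \cite{g} observed that the lines of the standard construction are fibres of this fibration. Our starting point is that this is a general phenomenon.

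\begin{thm}\label{twistor}
Suppose $\call$ is a configuration and $G_\call$ is finite and non-trivial. Then $\call$ is projectively equivalent to $\call_X$ for some $X\subset\bbs^4$.
\end{thm}

\begin{proof}
Assume $\call=\call_X$ with $0,1,\infty\in X$. Conjugating all the matrices in $X$ by a fixed matrix is a projective equivalence, so we can also assume $G_\call\leqslant\operatorname{PSU}(2)$. By Lemma~\ref{gens} every difference of $X$ is then a scalar multiple of a quaternion. Each matrix $D$ can be written uniquely as $D'+\sqrt{-1}D''$ with $D',D''\in\bbh$, and if $D$ is a scalar multiple of a quaternion then $D'$ and $D''$ are linearly dependent over $\bbr$.

Suppose $A\in X\setminus\{\infty\}$ with $A''\neq0$. Taking $D=A$ and $D=A-1$, we see that $A'$ and $A'-1$ are both real multiples of $A''$. So $A'$ and $A''$ are real, and $A$ is a scalar matrix. Because $G_\call$ is non-trivial, $X$ also contains a non-scalar matrix $B$, and by what we have just shown $B\in\bbh\setminus\bbr$. But now $D=A-B$ has $D'=A'-B\notin\bbr$ and $D''=A''\in\bbr\setminus\{0\}$, a contradiction.
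\end{proof}

From now on $X$ denotes a finite subset of $\bbs^4$ with at least three points, and $G(X)$ is the group of $\call_X$. If $0,1,\infty\in X$, then $G(X)$ is the subgroup of $\bbh^\times/\bbr^\times\cong\operatorname{SO}(3)$ generated by the differences.

We call two subsets of $\bbs^4$ \emph{equivalent} if there is a M\"obius transformation, possibly reversing orientation, taking one to the other. The orientation-preserving M\"obius transformations $x\mapsto(ax+b)(cx+d)^{-1}$ come from $\gl_2(\bbh)\leqslant\gl_4(\bbc)$, so they induce projective equivalences. The transformation $x\mapsto\bar x$ fixes $0,1,\infty$ and inverts the generators in Lemma~\ref{gens}. So equivalent sets have isomorphic groups. In particular, we are free to move any point of $X$ to $\infty$.

The \emph{shape} of four distinct points $a,b,c,d\in\bbs^4$ is the ratio
\[
\bigl(|a-b|\,|c-d|:|a-c|\,|b-d|:|a-d|\,|b-c|\bigr),
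\]
where any factor involving $\infty$ is read as $1$. Shapes are invariant under M\"obius transformations. When $d=\infty$ the shape records the side lengths of the triangle $abc$, so four points are concyclic if and only if one entry of their shape is the sum of the other two. (A circle through $\infty$ is a straight line.)

A bijection $X\to Y$ preserving the shapes of all ordered quadruples extends to a M\"obius transformation: if we move a pair of corresponding points to $\infty$, then the bijection multiplies all distances by a constant. Furthermore, $|x-y|^2=\det(x-y)$ is the Pl\"ucker pairing of $L_x$ and $L_y$, so a projective equivalence $\call_X\to\call_Y$ preserves shapes. Hence inequivalent sets give projectively inequivalent configurations.

\subsection{Finite groups of quaternions}

Suppose $\Phi$ is a finite group of unit quaternions containing $-1$. We say that $X$ is a \emph{$\Phi$-set} if $\infty\in X$ and every difference of $X$ is a real multiple of an element of $\Phi$.

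\begin{lemma}\label{phiset}
Suppose $\infty\in X$. Then $G(X)$ is isomorphic to a subgroup of $\Phi/\{\pm1\}$ if and only if some similarity of $\bbh$ takes $X$ to a $\Phi$-set. If $X$ has a real difference, the similarity can be taken to be a rotation fixing $\bbr$ pointwise.
\end{lemma}

\begin{proof}
Take distinct finite points $a,b\in X$. The similarity $x\mapsto(x-a)(b-a)^{-1}$ takes $X$ to a set containing $0,1,\infty$, which is a $\Phi$-set if $X$ is. Now use Lemma~\ref{gens} and the fact that isomorphic finite subgroups of $\operatorname{SO}(3)$ are conjugate. If $b-a$ is real, then this similarity does not alter the classes of the differences, and only the conjugation is needed.
\end{proof}

The next result recovers the list of possible groups from \cite{cf2,f}, with a geometric interpretation.

\begin{propn}\label{types}
Suppose $G(X)$ is finite. Then $G(X)$ is trivial if and only if $X$ lies on a circle, and cyclic if and only if $X$ lies on a $2$-sphere. Otherwise $G(X)$ is $A_4$, $S_4$ or $A_5$.
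\end{propn}

\begin{proof}
Assume $0,1,\infty\in X$, and let $\Phi$ be the group of unit quaternions lying over $G(X)$. The set $X$ lies on a circle if and only if all its differences are real. It lies on a $2$-sphere if and only if they all lie in a subfield of $\bbh$, which happens if and only if $G(X)$ is cyclic.

It remains to exclude dihedral groups, including the one of order $4$. In that case $\Phi$ lies in the union of a subfield $\Pi\cong\bbc$ and the orthogonal plane $\Pi^\perp$. There cannot be differences $x-y\in\Pi$ and $x-z\in\Pi^\perp$, since then $y-z$ would lie in neither plane. So all the differences lie in the same plane as $1-0$, and $G(X)$ is cyclic, a contradiction.
\end{proof}

If $X$ lies on a $2$-sphere we can assume $\infty\in X\subset\bbc\cup\{\infty\}$, where $\bbc$ now means $\bbr+\bbr i\subset\bbh$. Then $|G(X)|$ divides $m$ if and only if the angle between any two differences is a multiple of $\pi/m$.

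We say that $X$ is \emph{octahedral} if $G(X)$ is isomorphic to a subgroup of $S_4$, and \emph{icosahedral} if it is isomorphic to a subgroup of $A_5$. We write $2O$ and $2I$ for the binary octahedral and icosahedral groups, and $\tau=\frac12(1+\sqrt5)$. We position $2O$ so that its four-fold axes are those of $i,j,k$.

\begin{lemma}\label{shapes}
Up to reordering, the shape of four non-concyclic points is $(1:1:1)$ or $(1:1:\sqrt2)$ in an octahedral set, and is $(1:1:1)$, $(1:1:\tau)$ or $(1:\tau:\tau)$ in an icosahedral set.
\end{lemma}

\begin{proof}
Move one of the points to $\infty$. The group of the four points is cyclic, of order $m$ say, and the angles of the triangle formed by the three finite points are positive multiples of $\pi/m$. So $m\geqslant3$, which leaves $m\in\{3,4\}$ in the first case and $m\in\{3,5\}$ in the second.
\end{proof}

\section{Examples}\label{exsec}

\subsection{Cyclic groups}

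For $m\geqslant3$ let $\mu_m\subset\bbc$ be the group of $m$th roots of unity, and define
\[
\Sigma_m=\begin{cases}\mu_m\cup\{\infty\}&(m\text{ odd}),\\ \mu_m\cup\{0,\infty\}&(m\text{ even}).\end{cases}
\]
Then $G(\Sigma_m)$ is cyclic of order $m$. Writing $\zeta\in\mu_m$ as the matrix $\operatorname{diag}(\zeta,\zeta^{-1})$ shows that $\call_{\Sigma_m}$ is the configuration given by the standard construction, as described in \cite{cd}. We say that $X$ is \emph{standard} if it is equivalent to a subset of $\Sigma_m$, where $m=|G(X)|$.

Not every set with a cyclic group is standard. Take distinct $a,b,c,d\in\mu_m$ such that the lines $ab$ and $cd$ meet in a point $z$. We call $\{a,b,c,d,z,\infty\}$ a \emph{chord set}. All its differences are parallel to chords of $\mu_m$, so its group has order dividing $m$. No five of its points are concyclic, so it is not standard when $m$ is odd. For another example, take the ten vertices and crossing points of a regular pentagram, together with its centre and $\infty$. This set has twelve points and a group of order $10$, like $\Sigma_{10}$. But it is equivalent to the vertex set of an icosahedron, so has at most five points on any circle.

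\subsection{The octahedral group}

Define
\[
K=\{\infty,0,\pm1,\pm i,\pm j,\pm k\},\qquad R=\{i,j,k\}\cup\{\infty,0,\tfrac12(\pm1+i+j+k)\}.
\]
These are both $2O$-sets. Neither lies on a $2$-sphere, and in each the points $0,i,j,\infty$ have a group of order $4$. So both have group $S_4$. The set $K$ is a union of five pairs, any two of which are concyclic, while $R$ has no four concyclic points. So $R$ is not equivalent to a subset of $K$.

\subsection{The icosahedral group}

\subsubsection{Construction}

Let $\cali$ be the set of twelve unit imaginary quaternions which are proportional to cyclic permutations of $(0,\pm1,\pm\tau)$. These are the vertices of an icosahedron. We position $2I$ so that, for a unit imaginary quaternion $w$, the element $\cos\theta+w\sin\theta$ lies in $2I$ if and only if rotation through $2\theta$ about $w$ preserves $\cali$. The elements of $2I$ then have coordinates in $\bbq(\sqrt5)$.

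Two distinct vertices have inner product $1/\sqrt5$, $-1/\sqrt5$ or $-1$, and we call them \emph{adjacent}, \emph{distant} or \emph{antipodal} accordingly. We write $N(u)$ for the pentagon of vertices adjacent to $u$. Two vertices which are adjacent or distant have exactly two common neighbours. These are distant from each other in the first case, and adjacent in the second.

Let $C$ be the circle $\bbr\cup\{\infty\}$. Every point of $\bbs^4\setminus C$ is uniquely of the form
\[
z_u=\operatorname{Re}(z)+\operatorname{Im}(z)u,
\]
where $z$ lies in the upper half-plane and $u$ is a unit imaginary quaternion. We write $z_S=\{z_u\mid u\in S\}$, and we set
\[
p=e^{2\pi i/5},\qquad q=\tau e^{3\pi i/5}.
\]
Given $S,T\subseteq\cali$, define
\[
P(S)=\{\infty,-1,0,\tau^{-1},\tau\}\cup p_S,\qquad Q(S,T)=\{\infty,-1,0,\tau\}\cup p_S\cup q_T.
\]
The M\"obius transformation $\iota:x\mapsto-\tau x^{-1}$ interchanges $p_u$ and $q_u$, and takes $Q(S,T)$ to $Q(T,S)$. Say that $(S,T)$ is \emph{admissible} if neither $S$ nor $T$ contains an antipodal pair, and no element of $S$ is distant from an element of $T$.

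\begin{propn}\label{admiss}
$P(S)$ is a $2I$-set if and only if $S$ contains no antipodal pair, and $Q(S,T)$ is a $2I$-set if and only if $(S,T)$ is admissible.
\end{propn}

\begin{proof}
For $r=-1,0,\tau^{-1},\tau$ the arguments of $p-r$ are $\frac\pi5,\frac{2\pi}5,\frac{3\pi}5,\frac{4\pi}5$, and for $r=-1,0,\tau$ the arguments of $q-r$ are $\frac{2\pi}5,\frac{3\pi}5,\frac{4\pi}5$. So differences involving a point of $C$ impose no condition.

For $u\neq v$, the differences $p_u-p_v$ and $q_u-q_v$ are real multiples of $u-v$. An imaginary quaternion is a real multiple of an element of $2I$ if and only if it lies on a two-fold axis of the icosahedron, and $u-v$ does so if and only if $v\neq-u$.

Finally, we calculate
\[
p_u-q_v=\tfrac12\tau+(u-\tau v)\sin\tfrac{2\pi}5,\qquad|p_u-q_v|^2=\tfrac12\tau^2\bigl(3-\sqrt5\langle u,v\rangle\bigr).
\]
So if $u$ and $v$ are equal, adjacent, distant or antipodal, then the unit quaternion in the direction of $p_u-q_v$ has real part $\cos\frac\pi5$, $\cos\frac\pi3$, $\frac1{2\sqrt2}$ or $\cos\frac{2\pi}5$ respectively. In the first and last cases it lies in $\bbr+\bbr u$, so belongs to $2I$. In the third case it does not belong to $2I$. In the second case we need $u-\tau v$ to lie on a three-fold axis. By symmetry and rescaling we can take $u=(0,1,\tau)$ and $v=(0,-1,\tau)$, and then $\tau(u-\tau v)=(0,\tau^3,-\tau)$ is the sum of the vertices $(0,1,-\tau)$ and $(\pm1,\tau,0)$ of a face.
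\end{proof}

Now we name seven of these sets. Let $v$ be a vertex and $F$ the set of vertices of a face, and let $F'$ be the set of three vertices outside $F$ which are adjacent to two elements of $F$. Define
\[
P_1=P(\{v\}\cup N(v)),\qquad P_2=P(F\cup F'),\qquad P_3=P(F\cup-F').
\]
Define $Q_n=Q(S,T)$ according to the following table, in which $w,w'$ are the common neighbours of $u,u'$.
\[
\begin{array}{cll}\hline
n&S&T\\\hline
1&\text{two adjacent vertices }u,u'&\{u,u',w,w'\}\\
2&\text{two distant vertices }u,u'&\{-u,-u',w,w'\}\\
3&\text{three mutually adjacent vertices}&S\\
4&\text{three mutually distant vertices}&-S\\\hline
\end{array}
\]
In each case the choices made are unique up to a symmetry of the icosahedron. Each $P_n$ has eleven points and each $Q_n$ has ten. All seven are $2I$-sets, none lies on a $2$-sphere, and in each the points $\infty,-1,0,p_u$ (for $u\in S$) have a group of order $5$. So all seven have group $A_5$.

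\subsubsection{Equivalences}

\begin{propn}\label{psets}
If $S\subset\cali$ contains no antipodal pair, then $P(S)$ is equivalent to a subset of $P_1$, $P_2$ or $P_3$.
\end{propn}

\begin{proof}
We can assume $S$ is one of the $64$ sets containing one vertex from each antipodal pair. The sets
\[
\{v\}\cup N(v),\qquad\{-v\}\cup N(v),\qquad F\cup F',\qquad F\cup-F'
\]
are of this kind. They contain $10$, $5$, $9$ and $6$ adjacent pairs respectively, and each determines $v$ or $F$. Since $12+12+20+20=64$, there are no others.

It remains to show that the first two types give equivalent sets. The $2$-sphere consisting of all points $p_u$ (for $u$ a unit imaginary quaternion) meets the plane $\bbr+\bbr v$ orthogonally at $p_v$ and $p_{-v}$. So if we move one of these two points to $\infty$ and the other to $0$, then $P(S)\cap C$ and $p_{N(v)}$ become regular pentagons centred at $0$ and lying in orthogonal planes. The ratio $|x-p_{-v}|/|x-p_v|$ equals $1$ on $C$ and $\tau$ on $p_{N(v)}$, so in either case one pentagon is $\tau$ times as large as the other. The two resulting sets are therefore similar.
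\end{proof}

\begin{propn}\label{inequiv}
The sets $P_1,P_2,P_3,Q_1,Q_2,Q_3,Q_4$ are pairwise inequivalent.
\end{propn}

\begin{proof}
A circle other than $C$ containing five points of $P(S)$ contains three points of $p_S$, so lies in the sphere of all points $p_u$. The five points therefore come from five coplanar vertices of $S$, which must form a pentagon $N(v)$. So $P_1$ has a second such circle, while $P_2$ and $P_3$ do not. A M\"obius transformation preserving $C$ is the composite of one with real coefficients and an orthogonal transformation of the imaginary quaternions, so it acts orthogonally on the directions $u$. Since $F\cup F'$ and $F\cup-F'$ have different numbers of adjacent pairs, $P_2$ and $P_3$ are inequivalent.

For the sets $Q_n$ we count shapes. The distances from $p_u$ to $-1,0,\tau$ are $\tau,1,\tau$, and the distances from $q_u$ are $\tau,\tau,\tau^2$. We have $|p_u-p_v|=\tau^{-1}|q_u-q_v|=1$ or $\tau$ as $u,v$ are adjacent or distant, and $|p_u-q_v|=1$, $\tau$ or $\tau^2$ as they are equal, adjacent or antipodal. Shapes do not change if we multiply all the distances from one point by a constant. After doing this, $Q_3$ and $Q_4$ can be labelled $a_1,\dots,a_5,b_1,\dots,b_5$ so that for $r\neq s$
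\[
|a_r-a_s|=|b_r-b_s|=1,\qquad|a_r-b_s|=\tau^{\epsilon/2},\qquad|a_r-b_r|=\tau^{-\epsilon/2}.
\]
For $Q_3$ we have $\epsilon=1$ and the points $a_r$ form $\{0,\tau\}\cup p_S$, while for $Q_4$ we have $\epsilon=-1$ and they form $\{\infty,-1\}\cup p_S$. The sets $Q_1$ and $Q_2$ are obtained from $Q_3$ and $Q_4$ by replacing $a_5$ with a point at distance $\tau^\epsilon$ from $b_5$ which has the same distances as $b_5$ from the other eight points. From this we find that $Q_1,Q_2,Q_3,Q_4$ have $78,66,90,60$ quadruples of shape $(1:\tau:\tau)$ respectively.
\end{proof}

\section{Classification of configurations with a non-cyclic group}\label{noncycsec}

Our goal in this section is to show that the examples above are the only maximal ones.

\begin{thm}\label{noncyclic}
Suppose $\call$ is a configuration and $G_\call$ is finite and not cyclic. Then $\call$ is projectively equivalent to a subset of $\call_X$, where $X$ is one of
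\[
K,\ R,\ P_1,\ P_2,\ P_3,\ Q_1,\ Q_2,\ Q_3,\ Q_4.
\]
\end{thm}

We divide the proof according to whether there are four concyclic points, starting with the icosahedral case.

\begin{propn}\label{icocirc}
Suppose $X$ is icosahedral and has four concyclic points, but does not lie on a circle. Then $X$ is equivalent to a subset of some $P_n$ or $Q_n$.
\end{propn}

\begin{proof}
Choose a circle containing at least four points of $X$, and move it to $C$ with one of these points at $\infty$. By Lemma~\ref{phiset} we can assume $X$ is a $2I$-set. Take $z_u\in X\setminus C$. The plane $\bbr+\bbr u$ contains at least four pairwise non-parallel elements of $2I$, namely $1$ and those parallel to $z_u-r$ for $r\in X\cap\bbr$. So it meets $2I$ in a cyclic group of order at least $8$. This order must be $10$, so $u\in\cali$, and each $r\in X\cap\bbr$ is one of the four points
\[
r_n=\operatorname{Re}(z)-\operatorname{Im}(z)\cot(n\pi/5)\qquad(n=1,2,3,4).
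\]
The gaps between these points are in the ratio $\tau:1:\tau$, so any three of them have gaps in the ratio $1:\tau$ or $\tau:1$. Applying a real affine map, we can assume $-1,0,\tau\in X$.

Now for every $z_u\in X\setminus C$ the triple $(-1,0,\tau)$ must equal $(r_1,r_2,r_4)$ or $(r_2,r_3,r_4)$. In the first case $z=p$ and $r_3=\tau^{-1}$, and in the second case $z=q$ and $r_1=-\tau^2=\iota(\tau^{-1})$. If $|X\cap C|\geqslant5$, then only one of these cases can occur, and either $X$ or $\iota(X)$ has the form $P(S)$. So by Propositions~\ref{admiss} and~\ref{psets} the result holds for every $X$ with five concyclic points.

Otherwise $X=Q(S,T)$ for an admissible pair $(S,T)$, and using $\iota$ we can assume $|S|\leqslant|T|$. If $S$ is empty then $\iota(X)\subset P(T)$. If $S=\{u\}$, then $T\subseteq N(u)\cup\{\pm u\}$, so $(S,T\cup N(u))$ is also admissible. The corresponding set contains the five concyclic points $q_{N(u)}$, and we are done by the previous paragraph.

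So assume $S$ contains distinct vertices $u,u'$, with common neighbours $w,w'$. Admissibility gives
\[
T\subseteq\begin{cases}\{u,u',w,w'\}&\text{if $u,u'$ are adjacent},\\ \{-u,-u',w,w'\}&\text{if $u,u'$ are distant}.\end{cases}\tag{$\dagger$}
\]
If $|S|=2$, this says that $X$ is contained in $Q_1$ or $Q_2$. Finally suppose $|S|\geqslant3$, and take three vertices $u,u',u''\in S$.
\begin{itemize}
\item If they are mutually adjacent, then we can take $w=u''$, and $w'$ is distant from $u''$. So $T=\{u,u',u''\}$. Exchanging the roles of $S$ and $T$ gives $S=T$, so $X=Q_3$.
\item If they are mutually distant, then we can take $w=-u''$, and again $w'$ is distant from $u''$. So $T=\{-u,-u',-u''\}$. Exchanging roles gives $S=-T$, so $X=Q_4$.
\item Otherwise we can label them so that $u$ is adjacent to $u'$ and distant from $u''$. Applying $(\dagger)$ to both pairs shows that $T$ is contained in a set of three consecutive vertices of $N(u)$, and also in a set of three non-consecutive vertices of $N(u)$. So $|T|\leqslant2$, a contradiction.\qedhere
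\end{itemize}
\end{proof}

When there are no four concyclic points we use a standard fact about threshold graphs \cite{ch}: if a finite graph has no distinct vertices $a,b,c,d$ such that $ab,cd$ are edges and $ac,bd$ are non-edges, then it has a vertex joined to all the others or a vertex joined to none.

\begin{lemma}\label{cone}
Suppose $X$ is icosahedral, $|X|\geqslant4$, and no four points of $X$ are concyclic. Then $X$ is equivalent to a set $\{x_1,\dots,x_n,\infty\}$ for which there are $\ell_2,\dots,\ell_n\in\{1,\tau\}$ with $|x_r-x_s|=\ell_s$ whenever $r<s$.
\end{lemma}

\begin{proof}
Move a point of $X$ to $\infty$. By Lemma~\ref{shapes} we can rescale so that $|x-y|=\tau^{e(x,y)}$ with $e(x,y)\in\mathbb Z$ for all finite $x\neq y$ in $X$. Setting $e(x,\infty)=0$, the same lemma gives
\[
|e(a,b)+e(c,d)-e(a,c)-e(b,d)|\leqslant1\quad\text{for distinct }a,b,c,d\in X.\tag{$*$}
\]
In particular, the exponents of two sides of a triangle differ by at most $1$, so the exponents of pairs of finite points lie among three consecutive integers.

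We claim that for some choice of the point at $\infty$ they take at most two values. Suppose they take three values, which we can assume are $-1,0,1$. Let $V_\pm$ be the set of points belonging to a pair with exponent $\pm1$, and choose the point at $\infty$ to minimise the smaller of $|V_-|$ and $|V_+|$. The argument which follows is unaffected by replacing $e$ with $-e$, so assume $|V_-|\leqslant|V_+|$.

The pairs with exponent $-1$ form a graph on $V_-$ without isolated vertices. By $(*)$ and the fact quoted above, some $d\in V_-$ is joined to all the others. Moreover, for $x\in V_-$ we have $e(x,y)\leqslant0$ for all $y$, with equality if $y\notin V_-$. Now invert in $d$. The new exponent of a pair $x,y\in X\setminus\{d\}$ is $e(x,y)-e(x,d)-e(y,d)$. This lies in $\{0,1,2\}$, and can equal $2$ only if $x,y\in V_-\setminus\{d\}$. By minimality not all three values occur, which proves the claim.

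The two values are consecutive, so after rescaling all distances equal $1$ or $\tau$. By $(*)$ the quoted fact applies to the graph of pairs at distance $1$. So some finite point $x_n$ is equidistant from all the other finite points. We remove $x_n$ and repeat to obtain $x_{n-1},\dots,x_1$.
\end{proof}

\begin{propn}\label{iconocirc}
Every icosahedral set with at least four points is contained in an icosahedral set with four concyclic points.
\end{propn}

\begin{proof}
We can assume $X$ is as in Lemma~\ref{cone}, and we write $x_{n+1}=\infty$. Divide the sequence $\ell_2,\dots,\ell_n$ into maximal runs of equal terms.

If there is only one run, then $x_1,\dots,x_n$ form a regular simplex, so $|X|\leqslant6$ and all shapes in $X$ are $(1:1:1)$. The six points $0,\tau,p_u,p_{u'},q_w,q_{w'}$ of $Q_1$ also have all their shapes equal to $(1:1:1)$, so $X$ is equivalent to a subset of $Q_1$.

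Next suppose there are two consecutive runs of length at least $2$. Then $X$ contains an equilateral triangle of side $\ell$, and two points at distance $\ell'$ from each other and from all the vertices of the triangle, where $\ell/\ell'=\tau^{\pm1}$. These two points lie at distance $\sqrt{\ell'^2-\ell^2/3}$ from the centre of the triangle. This must be at least $\ell'/2$, so $\ell/\ell'\leqslant\frac32$, which excludes $\ell/\ell'=\tau$. To exclude $\ell/\ell'=\tau^{-1}$, apply an isometry to make $X$ a $2I$-set containing $0$. Its finite points then have coordinates in $\bbq(\sqrt5)$. Applying the non-trivial automorphism of this field to the coordinates replaces each distance with its reciprocal, and gives the arrangement we have just excluded.

In the remaining case there is a run consisting of a single term $\ell_s$. Let $a=x_{s-1}$, $b=x_{s+1}$ and $c=x_s$. Then $|x-a|/|x-b|$ is constant for $x\in X\setminus\{a,b,c\}$ and takes a different value at $c$, and this property is invariant under M\"obius transformations. Move a point of $X\setminus\{a,b,c\}$ to $\infty$, so that the constant becomes $1$, and apply a similarity to make $X$ a $2I$-set. The reflection $\sigma$ in the perpendicular bisector of $a$ and $b$ now preserves $X\setminus\{c\}$ and moves $c$. Its linear part is $x\mapsto-g\bar xg$, where $g=(a-b)/|a-b|\in2I$, and this map preserves $2I$. Since also $c-\sigma(c)$ is parallel to $g$, the set $X\cup\{\sigma(c)\}$ is a $2I$-set. It contains the four concyclic points $a,b,c,\sigma(c)$.
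\end{proof}

The octahedral configurations were classified in \cite{cf3}. We give a short proof in our language, so as to have the answer in the form we need.

\begin{propn}\label{oct}
Suppose $X$ is octahedral and does not lie on a circle. Then $X$ is equivalent to a subset of $K$ or $R$.
\end{propn}

\begin{proof}
First suppose $X$ has four concyclic points. As in Proposition~\ref{icocirc}, we can assume that they lie on $C$ and that $X$ is a $2O$-set. For any $z_u\in X\setminus C$ the plane $\bbr+\bbr u$ meets $2O$ in a cyclic group of order $8$. So $u\in\{\pm i,\pm j,\pm k\}$, and $X\cap\bbr$ consists of the three points $r$ for which $z-r$ has argument $\frac\pi4$, $\frac\pi2$ or $\frac{3\pi}4$. We can take these to be $-1,0,1$. This forces $z=i$, so $X\subseteq K$.

Now suppose no four points are concyclic. Move a point to $\infty$, and rescale so that the smallest distance is $1$. By Lemma~\ref{shapes} no triangle has a unique shortest side, so the relation $|x-y|\neq1$ is an equivalence relation on the finite points, and distinct points in the same class are at distance $\sqrt2$. Two classes of size at least $2$ would give the concyclic shape $(1:1:2)$. So if $Y$ is a largest class, then the remaining finite points are at distance $1$ from each other and from $Y$. A quadruple has shape $(\sqrt2:1:1)$ if it consists of two points of $Y$ followed by two of $X\setminus Y$, and has shape $(1:1:1)$ if it is not split evenly. Hence $X$ is determined up to equivalence by the unordered pair $\{|Y|,|X\setminus Y|\}$. For $R$ this pair is $\{3,4\}$.

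Write $|Y|=s$ and $|X\setminus Y|=t+1$. The finite points form two regular simplices spanning orthogonal affine subspaces of dimensions $s-1$ and $t-1$. The segment joining their centres is orthogonal to both, and has squared length $\frac1s+\frac1{2t}-\frac12$. If $s+t\geqslant6$, then we must have $s+t=6$ and this length must be zero. So $(s,t)=(3,3)$ or $(4,2)$, and $X$ is equivalent to $R$. If $s+t\leqslant5$, then $X$ is equivalent to a subset of $R$ unless $(s,t)=(1,4)$.

In this last case the finite points form a regular $4$-simplex, and we can assume that $X$ is a $2O$-set containing $0$ and $1$. Elements of $2O$ with inner product $\pm\frac12$ lie in the same coset of the binary tetrahedral group, so all the differences of $X$ are units in the ring of Hurwitz quaternions. But this ring has a quotient of order $4$, in which the five finite points would have distinct images, a contradiction.
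\end{proof}

\begin{proof}[Proof of Theorem~\ref{noncyclic}]
By Theorem~\ref{twistor} and Proposition~\ref{types} we can assume $\call=\call_Y$, where $Y\subset\bbs^4$ is octahedral or icosahedral and does not lie on a circle. By Propositions~\ref{icocirc}, \ref{iconocirc} and~\ref{oct} some M\"obius transformation takes $Y$ into one of the nine sets. Each of these sets is preserved by a reflection: we use $x\mapsto-\bar x$ for $K$ and $R$, and a reflection of the icosahedron for the others. So we can choose the transformation to preserve orientation, and then it induces a projective equivalence.
\end{proof}

\begin{rmks}\leavevmode
\begin{enumerate}
\item The nine configurations are pairwise inequivalent, and each is maximal among configurations with a finite group. In view of Section~\ref{exsec} we only need to check that no $Q_n$ lies in a larger icosahedral set. This follows from the proof of Proposition~\ref{icocirc}, which gives $|X|\leqslant10$ whenever $|S|,|T|\geqslant2$.
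\item Conversely, Proposition~\ref{types} shows that any subset of one of the nine sets which does not lie on a $2$-sphere has a finite non-cyclic group. The largest number of lines with group $A_5$ is therefore $11$, and this is attained by exactly three configurations. Each supports a $[12,11]$-half grid.
\end{enumerate}
\end{rmks}

\section{Configurations with a cyclic group}\label{cycsec}

Now we turn to cyclic groups. A $2$-sphere in $\bbs^4$ is fixed pointwise by a reflection, so for the sets in this section equivalence is the same as projective equivalence of the corresponding configurations.

\begin{thm}\label{cyclic}
Suppose $G(X)$ is cyclic of order $m>1$.
\begin{enumerate}
\item $|X|\leqslant2\lfloor m/2\rfloor+2$.
\item If $|X|>3550$, then $X$ is standard.
\item If $m$ is odd, then $X$ is standard or equivalent to a chord set.
\end{enumerate}
\end{thm}

For the rest of the section we assume that $X\subset\bbc\cup\{\infty\}$ and that $|G(X)|=m>1$, so that $X$ does not lie on a circle. We will use the following three results.

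\medskip\noindent\textbf{Directions} (Ungar \cite{u}). Any $n$ non-collinear points in $\bbr^2$ determine at least $2\lfloor n/2\rfloor$ directions.

\medskip\noindent\textbf{Roots of unity on curves} (Beukers--Smyth \cite{bs}). Suppose $f\in\bbc[x^{\pm1},y^{\pm1}]$ has a Newton polygon of area $A>0$, and has no factor $x^ay^b-\omega$ with $(a,b)\neq(0,0)$ and $\omega$ a root of unity. Then $f$ has at most $22A$ zeros whose coordinates are roots of unity.

\medskip\noindent\textbf{Concurrent diagonals} (Poonen--Rubinstein \cite[Theorem 4]{pr}). Consider the positive rational solutions of
\[
\prod_{n=1}^3\sin(\pi\alpha_n)=\prod_{n=1}^3\sin(\pi\beta_n),\qquad\sum_{n=1}^3(\alpha_n+\beta_n)=1.\tag{$\ddagger$}
\]
Call a solution \emph{trivial} if $(\beta_n)$ is a permutation of $(\alpha_n)$. Up to permuting each triple and exchanging the triples, every other solution is one of $65$ sporadic solutions, or belongs to one of the following families.
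\[
\begin{array}{ccc@{\qquad}ccc}\hline
\alpha_1&\alpha_2&\alpha_3&\beta_1&\beta_2&\beta_3\\\hline
1/6&t&1/3-2t&1/3+t&t&1/6-t\\
1/6&1/2-3t&t&1/6-t&2t&1/6+t\\
1/6&1/6-2t&2t&1/6-2t&t&1/2+t\\
1/3-4t&t&1/3+t&1/6-2t&3t&1/6+t\\\hline
\end{array}
\]
We also need Heineken's theorem, reproved in \cite{pr}, that no three diagonals of a regular polygon with an odd number of sides meet at an interior point.

\begin{lemma}\label{recog}
Suppose $\infty\in X$, and that $X\setminus\{0,\infty\}$ consists of at least three points of the unit circle. Then $X$ is standard.
\end{lemma}

\begin{proof}
The inscribed angles formed by the points on the circle are multiples of $\pi/m$, so after a rotation these points lie in $\mu_m$. The angle between a radius and a chord is then $\pi/2$ plus a multiple of $\pi/m$. So if $0\in X$ then $m$ is even.
\end{proof}

\begin{lemma}\label{bigcircle}
If some circle contains more than $22$ points of $X$, then $X$ is standard.
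\end{lemma}

\begin{proof}
Move a point of $X$ not on this circle to $\infty$. As in Lemma~\ref{recog}, we can assume that the points on the circle lie in $\mu_m$. Then the argument of every difference of $X$ is a rational multiple of $\pi$. Suppose $z\in X\setminus\{0,\infty\}$ with $|z|\neq1$. For each $x\in X\cap\mu_m$ the number $y=x^{-1}(x-z)/(\bar x-\bar z)$ is a root of unity, and
\[
\bar zxy+x-y-z=0.
\]
This polynomial in $x$ and $y$ has four non-zero terms, is irreducible because $|z|\neq1$, and has a Newton polygon of area $1$. So there are at most $22$ possibilities for $x$, a contradiction. Hence there is no such $z$, and Lemma~\ref{recog} applies.
\end{proof}

\begin{lemma}\label{triangle}
Suppose $\infty\in X$ and $X$ is not standard. Then a triangle with vertices in $X$ has at most $1134$ points of $X$ in its interior.
\end{lemma}

\begin{proof}
Join an interior point $x\in X$ to the three vertices. This divides the angle at the $n$th vertex into two parts, which we call $\pi\alpha_n$ and $\pi\beta_n$ in anticlockwise order. By Ceva's theorem we obtain a positive rational solution of $(\ddagger)$. The sums $\alpha_n+\beta_n$ depend only on the triangle, and $x$ is determined by $(\alpha_1,\alpha_2,\alpha_3)$. We count the possibilities.

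Suppose the solution is trivial. For each of the three even permutations, the sums $\alpha_n+\beta_n$ determine the solution. For an odd permutation we have $\alpha_n=\beta_n$ for some $n$, so $x$ lies on one of the three angle bisectors. By Lemma~\ref{bigcircle} each straight line contains at most $21$ finite points of $X$. So there are at most $3+63$ points of this kind.

Each of the four families can be arranged in $72$ ways. In each row of the table, the coefficient of $t$ in $\alpha_1$ is not the negative of its coefficient in any $\beta_n$. So in every arrangement one of the three sums depends on $t$, and hence determines $t$. This gives at most $288$ points. Finally, each sporadic solution gives at most $12$ choices for $(\alpha_1,\alpha_2,\alpha_3)$, making at most $780$ points. The total is $1134$.
\end{proof}

To choose the point at $\infty$, we will view a set $Y$ which does not lie on a circle as a subset of the round sphere in $\bbr^3$. It is then the vertex set of a convex polyhedron. If we project stereographically from a vertex of degree $d$, then the convex hull of the remaining points is a section of the cone at that vertex, so is a $d$-gon.

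\begin{proof}[Proof of Theorem~\ref{cyclic}]
(1) Move a point of $X$ to $\infty$. The other $|X|-1$ points are not collinear and determine at most $m$ directions. So $2\lfloor(|X|-1)/2\rfloor\leqslant m$ by Ungar's theorem, which gives the result.

(2) Suppose $X$ is not standard. Every convex polyhedron has a vertex of degree at most $5$, so we can assume that $\infty\in X$ and that the convex hull of the finite points has at most five vertices. Divide this hull into at most three triangles, with at most seven edges between them. Lemmas~\ref{bigcircle} and~\ref{triangle} give $|X|\leqslant1+7\cdot21+3\cdot1134=3550$.

(3) First we claim that any five points of $X$ include four concyclic points. If not, they span a polyhedron with nine edges, which has a vertex of degree $3$. Moving this vertex to $\infty$, we obtain a triangle and a point $x$ in its interior. The lines joining $x$ to the vertices meet the circumcircle in six points. All the angles involved are multiples of $\pi/m$, so these six points are vertices of a regular $m$-gon, contradicting Heineken's theorem.

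Now suppose $X$ is not standard. By Lemma~\ref{recog} every circle misses at least two points of $X$. So $|X|\geqslant5$, and by the claim some circle $D$ contains at least four points of $X$. Take distinct $x,y\in X\setminus D$. The pairs in $X\cap D$ which are concyclic with $x$ and $y$ are disjoint, and by the claim every triple in $X\cap D$ contains one of them. So $X\cap D$ has exactly four points $a,b,c,d$, and $x,y$ determine a partition of them into two pairs. If $|X|=6$, then moving $x$ to $\infty$ shows that $X$ is equivalent to a chord set.

Suppose there is a third point $z\in X\setminus D$. Two distinct circles through a given point meet in at most one other point, so the pairs $xy$, $xz$ and $yz$ determine different partitions, say $ab|cd$, $ac|bd$ and $ad|bc$. Move $x$ to $\infty$, so that $y$ is the intersection of the lines $ab$ and $cd$, and $z$ is the intersection of $ac$ and $bd$. Since $y,z,a,d$ are concyclic and $y,z,b,c$ are concyclic, we have the following equalities of directed angles modulo $\pi$:
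\[
\angle(ab,cd)=\angle(ac,bd),\qquad\angle(ab,cd)=\angle(bd,ac).
\]
So the lines $ab$ and $cd$ are perpendicular, which is impossible because $m$ is odd.
\end{proof}

We have made no attempt to optimise the constant in part (2). The pentagram in Section~\ref{exsec} shows that it cannot be reduced below $12$.

\section{Half grids}\label{gridsec}

We end by returning to the questions in the introduction.

\begin{cory}\label{bound}
If a configuration $\call$ does not lie on a smooth quadric, then $|G_\call|\geqslant|\call|-2$.
\end{cory}

\begin{proof}
We can assume $G_\call$ is finite. If it is cyclic, use Theorems~\ref{twistor} and~\ref{cyclic}(1). Otherwise $|G_\call|\geqslant12$ and $|\call|\leqslant11$, by Theorem~\ref{noncyclic}.
\end{proof}

A configuration is defined over a finitely generated field, so the same inequality holds over every field of characteristic $0$.

\begin{thm}\label{grids}
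There is an $[a,b]$-half grid in $\bbp^3(\bbc)$ if and only if either
\[
a\geqslant3\quad\text{and}\quad4\leqslant b\leqslant2\lfloor a/2\rfloor+2,
\]
or $(a,b)$ is $(6,9)$ or $(6,10)$.
\end{thm}

\begin{proof}
Suppose $\call$ supports an $[a,b]$-half grid. Then $G_\call$ is finite and non-trivial, so $b\geqslant4$, and $G_\call$ preserves a set of $a\geqslant3$ points in $\bbp^1$. If $G_\call$ is cyclic, then this set contains a regular orbit, so $|G_\call|\leqslant a$ and Theorem~\ref{cyclic}(1) applies. If $G_\call=A_5$, then $a\geqslant12$ and $b\leqslant11$. If $G_\call=S_4$, then $b\leqslant10$, and either $a=6$ or $a\geqslant8$. If $G_\call=A_4$, then $a\geqslant4$. Writing $\call=\call_X$, the absence of elements of order $4$ means (as in the proof of Proposition~\ref{oct}) that all shapes in $X$ are $(1:1:1)$, so $b\leqslant6$. In every case $(a,b)$ is as stated.

Conversely, if $4\leqslant b\leqslant2\lfloor a/2\rfloor+2$ and $a\geqslant3$, choose $b$ points of $\Sigma_a$ not lying on a circle. An orbit for $\call_{\Sigma_a}$ with $a$ points on each line meets the corresponding $b$ lines in an $[a,b]$-half grid. In the same way, the orbit for $\call_K$ with six points on each line gives the two exceptional pairs.
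\end{proof}

\begin{rmks}\leavevmode
\begin{enumerate}
\item The examples in the second half of this proof are not new. They are the standard half grids of \cite{cf1}, the Klein configuration of $60$ points studied by Pokora, Szemberg and Szpond \cite{pss}, and their subsets. The content of the theorem is that no other pairs occur.
\item For every $m\geqslant3$, the standard half grid with $m$ points on each line cannot be extended to a half grid with more lines and $m$ points on each, which answers the maximality question in \cite{cd}. For $m\neq6$ this is immediate from Theorem~\ref{grids}. For $m=6$ the extension would have group $S_4$, which has no element of order $6$.
\end{enumerate}
\end{rmks}

\begin{thebibliography}{CF3}
\setlength\itemsep{0pt}

\bibitem[BS]{bs} F.~Beukers \& C.~J.~Smyth, `Cyclotomic points on curves', in \textit{Number theory for the millennium, I}, A~K~Peters, 2002, 67--85.

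\bibitem[CD]{cd} L.~Chiantini, P.~De~Poi, \L.~Farnik, G.~Favacchio, B.~Harbourne, G.~Ilardi, J.~Migliore, T.~Szemberg \& J.~Szpond, `Geproci sets on skew lines in $\bbp^3$ with two transversals', arXiv:2312.04644.

\bibitem[CF1]{cf1} L.~Chiantini, \L.~Farnik, G.~Favacchio, B.~Harbourne, J.~Migliore, T.~Szemberg \& J.~Szpond, `Configurations of points in projective space and their projections', arXiv:2209.04820.

\bibitem[CF2]{cf2} L.~Chiantini, \L.~Farnik, G.~Favacchio, B.~Harbourne, J.~Migliore, T.~Szemberg \& J.~Szpond, `Combinatorics of skew lines in $\bbp^3$ with an application to algebraic geometry', arXiv:2308.00761.

\bibitem[CF3]{cf3} L.~Chiantini, \L.~Farnik, G.~Favacchio, B.~Harbourne, J.~Migliore, T.~Szemberg \& J.~Szpond, `Enumerative geometry of skew lines in $\bbp^3$ with a given associated finite group', arXiv:2607.03539.

\bibitem[CH]{ch} V.~Chv\'atal \& P.~L.~Hammer, `Aggregation of inequalities in integer programming', \textit{Ann.\ Discrete Math.} \textbf{1} (1977), 145--162.

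\bibitem[F]{f} G.~Favacchio, `Finite subgroups of $\pgl_2(K)$ arising from configurations of skew lines in $\bbp^3_K$', arXiv:2512.19811.

\bibitem[G]{g} A.~Ganger, \textit{Spreads and transversals and their connection to geproci sets}, Ph.D.\ thesis, University of Nebraska--Lincoln, 2024.

\bibitem[K]{k} J.~Kettinger, `Finite groupoids of configurations of lines in $\bbp^3_\bbc$', arXiv:2511.05454.

\bibitem[PSS]{pss} P.~Pokora, T.~Szemberg \& J.~Szpond, `Unexpected properties of the Klein configuration of $60$ points in $\bbp^3$', arXiv:2010.08863.

\bibitem[PR]{pr} B.~Poonen \& M.~Rubinstein, `The number of intersection points made by the diagonals of a regular polygon', \textit{SIAM J.\ Discrete Math.} \textbf{11} (1998), 135--156.

\bibitem[U]{u} P.~Ungar, `$2N$ noncollinear points determine at least $2N$ directions', \textit{J.\ Combin.\ Theory Ser.\ A} \textbf{33} (1982), 343--347.

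\end{thebibliography}
\end{document}
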